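# Distributed Δ-Coloring at the Cost of Greedy List Coloring

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that, for every $\Delta\ge3$, $\Delta$-coloring reduces in the CONGEST model to a constant number of $(\deg+1)$-list coloring instances. The overhead is $O(\log n)$ deterministic or $O(\log\log n)$ randomized rounds, which is optimal as a function of $n$.

This gives CONGEST algorithms with $O(\log^3\log n)$ randomized and $O(\log^2\Delta\log n)$ deterministic rounds, matching the corresponding best bounds for $(\Delta+1)$-coloring. It also gives $O(\sqrt\Delta+\log\log n)$ randomized and $O(\sqrt\Delta+\log n)$ deterministic rounds, which settles the CONGEST complexity on bounded-degree graphs. The main tool is a deterministic reduction from $\Delta$-coloring to 3-coloring two subcubic graphs.

## 1. Introduction

Throughout, $G$ is an $n$-vertex graph of maximum degree at most $\Delta$ that contains no $K_{\Delta+1}$, where $3\le\Delta\le n$. The task is to color $G$ properly with the colors $[\Delta]=\{1,\dots,\Delta\}$.

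Vertices know $n$ and $\Delta$, have unique $O(\log n)$-bit identifiers, and communicate with their neighbors in synchronous rounds. Messages have $O(\log n)$ bits in CONGEST and are unbounded in LOCAL. Randomized algorithms succeed with high probability (w.h.p.), meaning with probability $1-n^{-c}$ for any fixed $c$.

In *$(\deg+1)$-list coloring* (d1LC), every vertex has a list of more colors than it has neighbors, and the graph must be properly colored from the lists.

### Previous results

**Lower bounds.** Even in LOCAL, $\Delta$-coloring needs $\Omega(\log_\Delta\log n)$ randomized rounds [4] and $\Omega(\log_\Delta n)$ deterministic rounds [6].

**CONGEST.**

- The best randomized bound for general $\Delta$ is $\mathrm{poly}(\log\log n)$, due to Halldórsson and Maus [14]. The exponent is unspecified. Their algorithm solves several Lovász Local Lemma instances and makes $O(\log\Delta)$ successive d1LC calls. The known bound for these calls alone is $O(\log^4\log n)$.
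- Fischer, Halldórsson and Maus [8] gave a randomized reduction to $O(1)$ d1LC instances when $\Delta=\omega(\log^4 n)$.
- The best deterministic bound for general $\Delta$ is $O(\log^2\Delta\log^2 n)$, given by Bourreau, Brandt and Nolin [2, Theorem B.1].

**LOCAL.** Bourreau, Brandt and Nolin [3] reduced $\Delta$-coloring to hypergraph sinkless orientation and to maximal independent set (MIS) on virtual graphs of degree $\mathrm{poly}(\Delta)$. They obtained the deterministic bounds $\tilde O(\log^{5/3}n)$, $O(\log^2\Delta\log n)$ and $O(\mathrm{poly}(\Delta)+\log_\Delta n)$. Their randomized bounds are the same with $n$ replaced by $\log n$. For graphs of bounded clique number they also gave a reduction to $(\Delta+1)$-coloring.

### New results

A *list call* is a d1LC instance on a subgraph of $G$ with lists contained in $[\Delta+1]$.

**Theorem 1.** In both CONGEST and LOCAL, the following hold for every $\Delta\ge3$.

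- If a list call takes $T$ deterministic rounds, then $\Delta$-coloring takes $O(T+\log n)$ deterministic rounds.
- If a list call takes $T$ randomized rounds, then $\Delta$-coloring takes $O(T+\log\log n)$ randomized rounds.

**Corollary 2.** For every $\Delta\ge3$, $\Delta$-coloring can be solved in the following numbers of rounds. In (c), $\varepsilon>0$ is any constant.

| | Model | Randomized | Deterministic |
|---|---|---|---|
| (a) | CONGEST | $O(\log^3\log n)$ | $O(\log^2\Delta\,\log n)$ |
| (b) | CONGEST | $O(\sqrt\Delta+\log\log n)$ | $O(\sqrt\Delta+\log n)$ |
| (c) | LOCAL | $O(\Delta^{1/2+\varepsilon}+\log_\Delta\log n)$ | $O(\Delta^{1/2+\varepsilon}+\log_\Delta n)$ |

Row (a) improves the main theorem of [14], and it improves the deterministic bound of [2] by a factor of $\log n$. Graphs of maximum degree $\Delta-1$ are valid inputs, so any further improvement would carry over to $(\Delta+1)$-coloring.

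Row (b) is optimal for constant $\Delta$. Its dependence on $\Delta$ is new even in LOCAL.

Row (c) matches the lower bounds for $\Delta\le(\log\log n)^{2-\gamma}$ (randomized) and for $\Delta\le(\log n)^{2-\gamma}$ (deterministic), for any fixed $\gamma>0$.

Theorem 1 follows from two results.

**Theorem 3 (degree reduction).** Let $3\le k<\Delta$. There is a deterministic CONGEST algorithm that $\Delta$-colors $G$ using

- $O(k^2)$ list calls,
- two *base calls*, each of which $k$-colors a $K_{k+1}$-free subgraph of $G$ of maximum degree at most $k$, and
- $O(k^3+k\log^*n)$ further rounds.

**Theorem 4 (subcubic graphs).** A $K_4$-free graph of maximum degree at most 3 can be 3-colored in CONGEST in $O(\log n)$ deterministic rounds, or in $O(\log\log n)$ randomized rounds.

Only $k=3$ is needed, except for row (c).

### Main idea and credits

Start from a $(\Delta+1)$-coloring and regard the last color class as uncolored. Split the other colors into triples. We arrange that each uncolored vertex can join a triple in which its three neighbors do not form a triangle. Each triple then spans a $K_4$-free graph.

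These graphs may have large degree. However, a vertex with four neighbors colored from one triple sees a repeated color, so it can be postponed. What remains is subcubic, and all triples are recolored in parallel.

Several ingredients come from earlier work.

- Moving an uncolored vertex along an edge was used by Panconesi and Srinivasan [19].
- Recoloring a few color classes appears in [3] for graphs of bounded clique number. Splitting a graph into low-degree parts with separate palettes is classical [17].
- Section 4 uses degree-choosable subgraphs and same-colored pairs as in [10]. Its sites and regions are a variant of the two kinds of clusters in [3], and it splits vertices as in degree splitting [11, 13].
- Lemma 9 is a CONGEST version of the sinkless orientation bounds of Ghaffari and Su [13]. The existence of CONGEST algorithms with these bounds is reported in [5, Section 6]. We give a proof but claim no novelty for that lemma.

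## 2. Preliminaries

Subroutines that run on subgraphs keep the parameter $n$. We use the following known results.

**(K1)** In CONGEST, d1LC with maximum degree at most $\Delta$ and lists in $[\Delta+1]$ can be solved

- deterministically in $O(\log^2\Delta\log n)$ rounds [12];
- deterministically in $O(\sqrt\Delta+\log^*n)$ rounds [9];
- w.h.p. in $O(\log^3\log n)$ rounds if $\Delta\le\mathrm{poly}(\log n)$ ([15]; see also [14, Lemma 2.1]).

**(K2)** If $\Delta=\omega(\log^{21}n)$, then $\Delta$-coloring takes $O(\log^*n)$ randomized CONGEST rounds [8, Theorem 1.1].

**(K3)** In deterministic CONGEST, maximal matching in graphs of maximum degree $d$ takes $O(d+\log^*n)$ rounds [18]. For constant $d$, MIS and d1LC take $O(\log^*n)$ rounds [16].

**(K4)** A 2-connected graph that is neither complete nor an odd cycle can be colored from any lists in which each vertex $v$ has at least $\deg(v)$ colors [1, 7].

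**(K5)** There is a constant $C$ such that, in LOCAL, a base call takes $O(k^C+\log_k n)$ deterministic rounds or $O(k^C+\log_k\log n)$ randomized rounds [3]. We use this only for row (c).

A *partial coloring* is always proper and uses colors from $[\Delta]$. Its uncolored vertices are *holes*.

**Lemma 5 (slack).** Let $A$ be a set of holes. Suppose that each $v\in A$ has degree less than $\Delta$, or two neighbors of the same color, or an uncolored neighbor outside $A$. Then one list call extends the coloring to $A$.

*Proof.* Suppose $v$ has $d$ neighbors in $A$. In each of the three cases, at most $\Delta-d-1$ distinct colors appear on its neighbors. So at least $d+1$ colors of $[\Delta]$ are available to $v$. ∎

A partial coloring is *normal* if every hole has exactly one neighbor of each color in $[\Delta]$. In a normal coloring, every hole has degree $\Delta$ and no two holes are adjacent.

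**Lemma 6 (normalization).** Any partial coloring can be extended to a normal one with one list call and $O(1)$ rounds.

*Proof.* Give each hole the list of colors in $[\Delta+1]$ that do not appear on its neighbors. This is a d1LC instance on the graph induced by the holes. Solve it, and uncolor the vertices that received color $\Delta+1$.

The holes now form an independent set. Each hole that has an available color in $[\Delta]$ takes one. Every remaining hole sees all $\Delta$ colors, and hence sees each exactly once. ∎

A hole $v$ *slides* to a colored neighbor $u$ if $v$ takes the color of $u$ and $u$ becomes a hole.

**Lemma 7 (sliding).** In a normal coloring, let any set of holes slide simultaneously, each to a neighbor of its choice. Several holes may choose the same neighbor. The result is a partial coloring.

*Proof.* The vertices that gain a color are pairwise non-adjacent. If $v$ slides to $u$, then $u$ was the only neighbor of $v$ with that color, and $u$ is now uncolored. ∎

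## 3. Degree reduction: proof of Theorem 3

For a set $B$ of colors, let $N_B(v)$ be the set of neighbors of $v$ whose current color lies in $B$.

### 3.1 The sweep

**Lemma 8 (sweep).** Suppose we are given a normal coloring and a globally known family $\mathcal P$ of disjoint $k$-subsets of $[\Delta]$. Suppose some holes $v$ are *assigned*, each to one set $B\in\mathcal P$ for which $N_B(v)$ is not a clique.

Then one base call, $k+1$ list calls and $O(k)$ rounds produce a partial coloring with the following properties.

1. Every hole was an unassigned hole before.
2. Let $u$ be a neighbor of a remaining hole. If the old color of $u$ lies in some $B\in\mathcal P$, then its new color lies in $B$. Otherwise its color is unchanged.

*Proof.* For $B\in\mathcal P$, let $H_B$ be the subgraph induced by the vertices with a color in $B$ and the holes assigned to $B$. These graphs are vertex-disjoint.

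The graph $H_B$ contains no $K_{k+1}$. Such a clique would contain a hole $v$, since $B$ has only $k$ colors. Its other vertices would be exactly $N_B(v)$, which is not a clique.

*Peeling.* For $i=1,\dots,k$ in turn, do the following in all graphs $H_B$ at once. Remove every vertex that has the $i$-th color of $B$ and at least $k+1$ neighbors in what currently remains of $H_B$. Let $R_i$ be the set of all vertices removed in step $i$, and let $H'_B$ be what remains of $H_B$ at the end.

A colored vertex of $H'_B$ had degree at most $k$ when it was examined, and degrees only decrease. An assigned hole has degree $k$ already in $H_B$. So $H'_B$ has maximum degree at most $k$.

*Recoloring.* Uncolor $R=R_1\cup\dots\cup R_k$. Make one base call on the disjoint union of the graphs $H'_B$, and use it to recolor each $H'_B$ with the colors of $B$. The result is proper in $G$, because the sets $B$ are disjoint and all other colored vertices use colors outside $\bigcup\mathcal P$. All assigned holes are now colored.

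*Restoring.* Let $R_0$ be the set of unassigned holes with a neighbor in $R$. Color $R_0,R_1,\dots,R_k$ in this order using Lemma 5. We check its hypothesis.

A vertex of $R_0$ has an uncolored neighbor in $R$. Now let $w\in R_i$ with $i\ge1$, and say $w$ belongs to $H_B$. When $w$ was removed, it had at least $k+1$ remaining neighbors in $H_B$. None of them lies in $R_i$, since none had the color of $w$. There are two cases.

- One of them lies in some $R_j$ with $j>i$. That neighbor is still uncolored when $R_i$ is processed.
- All of them lie in $H'_B$. Then they use at most $k$ colors, so two of them have the same color.

So Lemma 5 applies. The remaining holes are the unassigned holes with no neighbor in $R$, which gives both properties. ∎

### 3.2 Two families of color sets

Partition $[\Delta]$ into consecutive intervals $B_1,\dots,B_m$, called *blocks*. All blocks have size $k$, except that the last may be shorter. Since $k<\Delta$, we have $m\ge2$.

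Let $\mathcal P$ be the family of blocks of size $k$. Put $s=\Delta\bmod k$ if this is nonzero, and $s=1$ otherwise. Define the shifted family
$$\mathcal P'=\{B+s:\ B\in\mathcal P,\ B+s\subseteq[\Delta]\}.$$
Its members are disjoint $k$-sets. We claim:

> $(*)$ Every pair $\{c,c+1\}\subseteq[\Delta]$ lies in a member of $\mathcal P$ or a member of $\mathcal P'$.

For $j<m$, the set $B_j+s$ belongs to $\mathcal P'$. It contains the pair $\{jk,jk+1\}$ because $1\le s<k$. If $B_m$ is short, then $B_m\subseteq B_{m-1}+s$. Every other pair lies inside a member of $\mathcal P$.

### 3.3 The algorithm

**Step 1: find witnesses.** A *witness* for a vertex $v$ is a neighbor of $v$ that is non-adjacent to some other neighbor of $v$. This notion depends only on $G$. We compute a normal coloring in which every hole $v$ knows a witness $a(v)$.

Normalize the empty coloring. Call a colored vertex *shared* if it is adjacent to at least two holes. Holes are non-adjacent, so a shared vertex can take any adjacent hole as its witness.

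Every vertex adjacent to exactly one hole sends that hole's identifier to all its neighbors. Suppose a hole $v$ has no shared neighbor. Then each $u\in N(v)$ receives the identifier of $v$ from exactly the vertices of $N(u)\cap N(v)$. So $u$ can tell whether it is a witness for $v$, namely whether it received fewer than $\Delta-1$ copies. Some $u$ is a witness, because $G$ has no $K_{\Delta+1}$, and it informs $v$.

Every hole that has a shared neighbor slides to one. Now all holes know a witness. Normalize again.

**Step 2: choose territories.** Each hole $v$ asks its neighbors whether they are equal or adjacent to $a(v)$. Both answers occur. Since $v$ has one neighbor of each color, there is a color $c$ such that the neighbors colored $c$ and $c+1$ answer differently.

Choose $j=j(v)<m$ with $\{c,c+1\}\subseteq B_j\cup B_{j+1}$. Fix the vertex sets
$$W(v)=N_{B_j\cup B_{j+1}}(v),\qquad Q(v)=W(v)\cup\{a(v)\}.$$
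We call $Q(v)$ the *territory* of $v$. It consists of at most $\tau=2k+1$ neighbors of $v$. The hole $v$ learns $G[Q(v)]$ in $O(k)$ rounds by sending the identifiers in $Q(v)$ to the members of $Q(v)$.

The set $W(v)$ contains a vertex that answered no, so $Q(v)$ is not a clique. It also contains a vertex that answered yes. Hence, if $G[W(v)]$ is connected, so is $G[Q(v)]$.

**Step 3: make the territories disjoint.** Each hole numbers the vertices of its territory. Initially all holes are *unclaimed*.

For $i=1,\dots,\tau$, every unclaimed hole contacts its $i$-th territory vertex, if it has one. A vertex contacted by at least two holes in this iteration *claims* all of them.

Afterwards, for each $i$, a vertex is the $i$-th territory vertex of at most one unclaimed hole. So it lies in at most $\tau$ territories of unclaimed holes.

Join two unclaimed holes if their territories intersect. This graph has degree less than $\tau^2$. Route each of its edges through a common territory vertex, so that each edge of $G$ carries at most $\tau$ routes. By (K3), we find a maximal matching in it in $O(k^3+k\log^*n)$ rounds. Each matched pair is claimed by one common territory vertex. The holes that are still unclaimed have pairwise disjoint territories.

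Let $A$ be the set of vertices that made a claim. Simultaneously,

- every claimed hole slides to the unique vertex that claimed it, and
- every unclaimed hole with a neighbor in $A$ slides to such a neighbor.

Each vertex of $A$ is now a hole with two neighbors of the same color. Color $A$ using Lemma 5.

Every remaining hole is unclaimed and has no neighbor in $A$. So none of its neighbors changed color in this step, and the coloring is normal. The sets $Q(v)\cup\{v\}$ of the remaining holes are pairwise disjoint, because no hole lies in a territory.

**Step 4: permute colors within territories.** Let $v$ be a hole and let $xy$ be an edge of $G[Q(v)]$. To *swap* $x$ and $y$, slide the hole from $v$ to $x$, then from $x$ to $y$, then from $y$ back to $v$. Normalize after each slide. If a normalization colors the moving hole, then $v$ is finished and takes no further action. Otherwise the hole is back at $v$, the colors of $x$ and $y$ are exchanged, and the rest of $Q(v)$ is unchanged.

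All holes can perform swaps simultaneously. Each slide starts from a normal coloring, so Lemma 7 applies. Each hole stays in its own set $Q(v)\cup\{v\}$, and normalization never changes an existing color. So different holes do not alter each other's territories. The vertex $v$ is adjacent to all of $Q(v)$ and directs each slide in $O(1)$ rounds.

Only holes $v$ with $G[W(v)]$ connected perform swaps. For such a hole, $G[Q(v)]$ is connected, so at most $\tau^2$ swaps realize any permutation of its colors. To see this, take a spanning tree, move the desired color to a leaf, delete the leaf, and repeat.

The set $Q(v)$ is not a clique and carries all colors of the block $B_{j(v)}\in\mathcal P$. The hole $v$ realizes a permutation that gives two non-adjacent vertices of $Q(v)$ colors from $B_{j(v)}$. This step uses $O(k^2)$ list calls and rounds.

Call a remaining hole $v$ *ready* if $N_B(v)$ is not a clique for some $B\in\mathcal P\cap\{B_{j(v)},B_{j(v)+1}\}$. A hole can test this, since these sets $N_B(v)$ lie in $Q(v)$. Every remaining hole with $G[W(v)]$ connected is ready. So a hole $v$ that is not ready made no swaps, and it satisfies the following with $j=j(v)$:

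1. $W(v)=N_{B_j\cup B_{j+1}}(v)$, and $G[W(v)]$ is disconnected.
2. $N_B(v)$ is a clique for each $B\in\mathcal P\cap\{B_j,B_{j+1}\}$.

**Step 5: first sweep.** Apply Lemma 8 with $\mathcal P$, assigning each ready hole to a block that makes it ready. Then normalize.

Let $v$ be a remaining hole, so $v$ was not ready. By the second property in Lemma 8, the color of each neighbor of $v$ stayed in its block. So the vertex set $N_B(v)$ is unchanged for every block $B$, and statements 1 and 2 above still hold.

The vertices of $W(v)$ carry the colors of the interval $B_j\cup B_{j+1}$, once each. Since $G[W(v)]$ is disconnected, two of them with consecutive colors $c,c+1$ are non-adjacent. The hole $v$ knows $G[W(v)]$, so it can find such a pair.

By statement 2, $\{c,c+1\}$ lies in no member of $\mathcal P$. By $(*)$, it lies in some $B'\in\mathcal P'$. Thus $N_{B'}(v)$ is not a clique.

**Step 6: second sweep.** Apply Lemma 8 with $\mathcal P'$, assigning every hole to its set $B'$. No hole remains.

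In total we used two base calls, $O(k^2)$ list calls and $O(k^3+k\log^*n)$ further rounds. This proves Theorem 3. ∎

## 4. Subcubic graphs: proof of Theorem 4

### 4.1 Sinkless orientation with small messages

In this subsection, multigraphs may have loops and parallel edges. A loop and a pair of parallel edges both count as cycles. A *ball* means the sub-multigraph induced by the vertices within a given distance of a center.

**Lemma 9.** Let $J$ be a multigraph on at most $n$ vertices. Suppose each vertex is incident with at most four edges and has either a loop or four non-loop edges. Then each vertex can take an incident edge, with no edge taken twice, in $O(\log n)$ deterministic or $O(\log\log n)$ randomized CONGEST rounds.

*Proof.* We first show that $O(r)$ deterministic rounds suffice in any multigraph in which every ball of radius $r$ contains a cycle.

For $2r$ rounds, every vertex forwards the smallest identifier it has seen. Vertex $v$ thereby learns the smallest identifier $\mu(v)$ within distance $2r$, and the distance $d(v)$ to its owner. Call $v$ a *root* if $d(v)=0$.

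If $v$ is not a root, let $u$ be the next vertex on a shortest path from $v$ to the owner of $\mu(v)$. Then $\mu(u)\le\mu(v)$, and in case of equality $d(u)=d(v)-1$. So every non-root can provisionally take an edge to a neighbor whose pair $(\mu,d)$ is lexicographically smaller. No edge is taken twice.

Distinct roots are at distance more than $2r$, so their radius-$r$ balls are disjoint. Each root builds a breadth-first tree of its ball. By convergecast it selects a non-tree edge $e$ of the ball and an endpoint $x$ of $e$. The vertices of the ball discard their provisional choices. Then $x$ takes $e$, and every other vertex of the ball takes its tree edge toward $x$. These edges have all their endpoints in the ball, so no outside vertex has taken one. This completes the $O(r)$-round procedure.

*Deterministic bound.* A radius-$r$ ball of $J$ without a cycle is a tree in which every vertex of depth less than $r$ has at least two children. It has more than $2^r$ vertices. So $r=\lceil\log_2n\rceil$ suffices.

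*Randomized bound.* Compute a maximal matching $M$ among the non-loop edges using (K3). Replace each edge of $M$ independently by a loop at a uniformly random endpoint, and call the result $J'$. A solution for $J'$ gives a solution for $J$.

Fix a vertex $v$ and consider its radius-$r$ ball in $J-M$. Its ball in $J'$ is the same apart from the new loops.

Suppose the ball in $J-M$ has no cycle. Then its vertices have degree at least 3 in $J-M$, so it is a tree in which every vertex of depth less than $r$ has at least two children. It therefore contains $2^{r-1}$ disjoint edges between depths $r-1$ and $r$. By maximality, each of these has an endpoint covered by $M$. So at least $2^{r-2}$ edges of $M$ touch the ball. Each of them independently becomes a loop in the ball with probability at least $1/2$.

Hence the ball of $v$ in $J'$ has no cycle with probability at most $2^{-2^{r-2}}$. Take $r=\lceil\log_2((c+1)\log_2n)\rceil+2$. By a union bound, all radius-$r$ balls of $J'$ contain a cycle with probability at least $1-n^{-c}$. Run the procedure above on $J'$. ∎

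### 4.2 The coloring algorithm

Let $H$ be $K_4$-free with maximum degree at most 3. Fix the constants
$$L=1000,\qquad D=1000L,\qquad\rho=4^D.$$
We have not tried to optimize them.

Since degrees are bounded, a vertex can learn any constant-radius neighborhood in $O(1)$ CONGEST rounds. Each virtual graph below has $O(1)$ virtual vertices per real vertex, and its edges correspond to paths of constant length. One round on such a graph can therefore be simulated in $O(1)$ rounds. By (K3), each maximal family below takes $O(\log^*n)$ rounds to compute. So does each use of Lemma 5, applied with $\Delta=3$.

**Step A: postpone small thetas.** A *theta* is a union of three internally disjoint paths with the same two ends. It is *small* if it has at most $\rho$ vertices. Let $X$ be the set of vertices that lie in a small theta of $H$, and let $F=H-X$.

We show that any 3-coloring of $F$ extends to $H$ in $O(\log^*n)$ rounds. Select a maximal family of small thetas that are pairwise disjoint and non-adjacent. Every vertex of $X$ is within distance $\rho$ in $H[X]$ of a selected theta. For $i=\rho,\dots,1$, color the vertices at distance $i$ from the selected thetas using Lemma 5. Each such vertex has an uncolored neighbor at distance $i-1$.

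The vertex set of a selected theta induces a 2-connected graph. This graph is not a cycle, and it is not complete because $H$ is $K_4$-free. Each of its vertices has at least as many available colors as uncolored neighbors. By (K4) the coloring extends, and all selected thetas can be handled at once.

It remains to color $F$. From now on, degrees are taken in $F$.

**Lemma 10.**

1. If $K\subseteq V(F)$ and $|K|\le\rho$, then the cycles of $F[K]$ are pairwise vertex-disjoint.
2. If in addition $K$ is nonempty and connected and all its vertices have degree 3, then at least $|K|/3+2$ edges of $F$ leave $K$. In particular, at least three do.
3. Disjoint connected sets $K,K'\subseteq V(F)$ with $|K|+|K'|\le\rho$ are joined by at most two edges.

*Proof.* (1) In a graph of maximum degree 3, two distinct cycles with a common vertex have a common edge. Their union is then 2-connected and is not a cycle, so it contains a theta. But $F$ has no small theta.

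(2) By (1), $F[K]$ has at most $|K|/3$ cycles, and so at most $|K|-1+|K|/3$ edges. The number of edges leaving $K$ is therefore at least $3|K|-2(4|K|/3-1)=|K|/3+2$.

(3) Suppose $e_1,e_2,e_3$ join $K$ to $K'$. Spanning trees of $K$ and $K'$, together with $e_1$, form a tree. The fundamental cycles of $e_2$ and $e_3$ are distinct and both contain $e_1$. This contradicts (1). ∎

**Step B: sites and regions.** Choose a maximal set of vertices of $F$ at pairwise distance more than $L$. The radius-2 balls around them are the *sites*. Sites are disjoint and non-adjacent, and each has at most 10 vertices.

Let $F^\circ$ be $F$ with all sites deleted. A *port* is an edge between a site and $F^\circ$. Each site has at most 12 ports. Every vertex of $F^\circ$ is within $F^\circ$-distance $L$ of an endpoint of a port, as one sees by following a shortest path to the nearest site.

Choose a maximal set of vertices of $F^\circ$ at pairwise $F^\circ$-distance more than $2D$. The radius-$D$ balls around them in $F^\circ$ are the *regions*. Regions are disjoint, and each has fewer than $3\cdot2^D\le\rho-10$ vertices. A region is *needy* if all its vertices have degree 3 in $F$.

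**Lemma 11.** Every needy region $R$ is incident with at least 256 ports.

*Proof.* First suppose that some vertex is at $F^\circ$-distance exactly $D$ from the center of $R$. On a shortest path to that vertex, take the vertices at distance $3Li$ from the center, for $i=0,\dots,255$. Their radius-$L$ balls in $F^\circ$ are disjoint and lie in $R$. Each contains an endpoint of a port, which gives 256 distinct ports.

Otherwise $R$ is a component of $F^\circ$, and every edge leaving it is a port. Suppose there are fewer than 256 of them. By Lemma 10(2), $|R|\le759$ and there are at least three ports. Two sites adjacent to $R$ would have centers at distance at most $3+758+3<L$. So all the ports lead to one site, which contradicts Lemma 10(3). ∎

**Step C: give each needy region its own site.** Every needy region makes exactly 256 of its ports *active*. Repeat the following four times.

1. Each needy region splits its active ports into quadruples. These are the vertices of a multigraph $J$.
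2. Each site splits its active ports into pairs, with at most one port left over. A pair becomes an edge of $J$ between the quadruples containing its two ports. This edge is a loop if the quadruples coincide. A leftover port becomes a loop at its quadruple.
3. Apply Lemma 9 to $J$. Each quadruple keeps active one of its own ports that belongs to the edge it took. All other ports become inactive.

Lemma 9 applies because there are at most $n$ quadruples, and a quadruple without a loop has four non-loop edges.

In each iteration, the number of active ports of a needy region is divided by exactly 4. A site with $p$ active ports keeps at most $\lceil p/2\rceil$. We have $256=4^4$ and $12\le2^4$. So at the end, each needy region has exactly one active port and each site has at most one.

**Step D: create slack.** Let $S$ be a site that has an active port and whose vertices all have degree 3. Let $x$ be the endpoint of that port in $S$. We find vertices $t,a,b\in S$ such that

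- $a$ and $b$ are distinct non-adjacent neighbors of $t$, and
- some path from $x$ to $t$ in $S$ avoids $a$ and $b$.

Let $z$ be the center of $S$. Since $x$ has a neighbor outside $S$, it is at distance exactly 2 from $z$. Write $N(z)=\{z_1,z_2,z_3\}$, where $z_1$ is adjacent to $x$.

If $z_2$ and $z_3$ are non-adjacent, take $(t,a,b)=(z,z_2,z_3)$ and the path $x\,z_1\,z$.

Otherwise take $t=z_2$ and $a=z_3$, and let $b$ be the neighbor of $z_2$ other than $z$ and $z_3$. Then $b\in S$. By Lemma 10(1), the triangle $zz_2z_3$ meets no other cycle of $F[S]$. This excludes three possibilities:

- $b=z_1$, which would give the cycle $zz_1z_2$;
- $b=x$, which would give the cycle $zz_1xz_2$;
- $b$ adjacent to $z_3$, which would give the cycle $bz_2z_3$.

So $a$ and $b$ are non-adjacent, and the path $x\,z_1\,z\,z_2$ avoids both.

In every such site, give $a$ and $b$ color 1. This is proper because sites are non-adjacent. All other vertices stay uncolored.

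**Step E: finish.** Call an uncolored vertex *loose* if it has degree at most 2 or two neighbors of color 1. We claim that every uncolored vertex $w$ has an uncolored path of length $O(1)$ to a loose vertex.

Suppose $w\in F^\circ$. All of $F^\circ$ is uncolored, and $w$ is within $F^\circ$-distance $2D$ of the center of a region $R$. If $R$ is not needy, it contains a loose vertex. If $R$ is needy, follow its active port into a site $S$. If $S$ has a vertex of degree at most 2, then $S$ is entirely uncolored and we continue to that vertex. Otherwise we follow the path from Step D to $t$, which is loose.

Now suppose $w$ lies in a site $S$. Let $K$ be the component of $w$ in the uncolored part of $S$. If $K$ contains a loose vertex, we are done. Otherwise at least three edges leave $K$, by Lemma 10(2).

An edge from $K$ to $S\setminus K$ must end at a colored vertex. If $S$ has colored vertices $a,b$, then $\{a,t,b\}$ is connected, and it is disjoint from $K$ because $t$ is loose. By Lemma 10(3), at most two edges join $K$ to this set. So some edge leaving $K$ is a port. It leads to $F^\circ$, where the previous case applies. This proves the claim.

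Partition the uncolored vertices into $O(1)$ layers by their distance, in the uncolored subgraph, to the set of loose vertices. Color the layers in decreasing order of distance using Lemma 5. A vertex at positive distance has an uncolored neighbor in the next layer. The loose vertices satisfy the hypothesis of Lemma 5 by definition.

This colors $F$, and Step A extends the coloring to $H$. The total cost is $O(\log^*n)$ rounds plus four applications of Lemma 9. This proves Theorem 4. ∎

## 5. Proofs of the main results

*Proof of Theorem 1.* For $\Delta=3$, use Theorem 4. For $\Delta>3$, apply Theorem 3 with $k=3$ and solve its two base calls with Theorem 4. There are $O(1)$ calls in total, so in the randomized case all of them succeed w.h.p. ∎

*Proof of Corollary 2.* Row (b) and the deterministic bound in row (a) follow from Theorem 1 and (K1). So does the randomized bound in row (a) when $\Delta\le\log^{22}n$. For larger $\Delta$, use (K2).

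For row (c), the case $\Delta=3$ is Theorem 4. For $\Delta>3$, put
$$\delta=\min\{\varepsilon/2,\ 1/(2C),\ 1/8\},\qquad k=\max\{3,\lfloor\Delta^\delta\rfloor\}.$$
Then $k<\Delta$ and $\log k=\Theta(\log\Delta)$. Theorem 3, with (K1) and (K5), gives the deterministic bound
$$O\big(k^2(\sqrt\Delta+\log^*n)+k^3+k^C+\log_kn\big)=O\big(\Delta^{1/2+\varepsilon}+k^2\log^*n+\log_\Delta n\big).$$
The randomized bound is the same with $\log_\Delta\log n$ as the last term.

It remains to absorb the middle term. We have $k^2\log^*n\le k^4+(\log^*n)^2$ and $k^4=O(\sqrt\Delta)$. By the AM–GM inequality, $\sqrt\Delta+\log_\Delta\log n=\Omega(\sqrt{\log\log n})$, which dominates $(\log^*n)^2$. ∎

## References

1. O. V. Borodin. Criterion of chromaticity of a degree prescription. *Abstracts of the IV All-Union Conference on Theoretical Cybernetics*, 1977.
2. Y. Bourreau, S. Brandt, A. Nolin. Faster distributed Δ-coloring via ruling subgraphs. STOC 2025. arXiv:2503.04320.
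3. Y. Bourreau, S. Brandt, A. Nolin. Faster distributed Δ-coloring via a reduction to MIS. arXiv:2508.01762.
4. S. Brandt, O. Fischer, J. Hirvonen, B. Keller, T. Lempiäinen, J. Rybicki, J. Suomela, J. Uitto. A lower bound for the distributed Lovász local lemma. STOC 2016.
5. S. Brandt, F. Kuhn, Z. Parsaeian. On the complexity of distributed edge coloring and orientation problems. arXiv:2510.21327.
6. Y.-J. Chang, T. Kopelowitz, S. Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. *SIAM J. Comput.*, 2019.
7. P. Erdős, A. L. Rubin, H. Taylor. Choosability in graphs. *Congressus Numerantium* 26, 1980.
8. M. Fischer, M. M. Halldórsson, Y. Maus. Fast distributed Brooks' theorem. SODA 2023. arXiv:2211.07606.
9. M. Fuchs, F. Kuhn. Distributed (Δ+1)-coloring in $O(\sqrt\Delta+\log^*n)$ rounds. arXiv:2610.16575.
10. M. Ghaffari, J. Hirvonen, F. Kuhn, Y. Maus. Improved distributed Δ-coloring. PODC 2018. arXiv:1803.03248.
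11. M. Ghaffari, J. Hirvonen, F. Kuhn, Y. Maus, J. Suomela, J. Uitto. Improved distributed degree splitting and edge coloring. DISC 2017. arXiv:1706.04746.
12. M. Ghaffari, F. Kuhn. Deterministic distributed vertex coloring: simpler, faster, and without network decomposition. FOCS 2021.
13. M. Ghaffari, H.-H. Su. Distributed degree splitting, edge coloring, and orientations. SODA 2017. arXiv:1608.03220.
14. M. M. Halldórsson, Y. Maus. Distributed Delta-coloring under bandwidth limitations. DISC 2024. arXiv:2405.09975.
15. M. M. Halldórsson, A. Nolin, T. Tonoyan. Overcoming congestion in distributed coloring. PODC 2022. arXiv:2205.14478.
16. N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.
17. L. Lovász. On decomposition of graphs. *Studia Sci. Math. Hungar.*, 1966.
18. A. Panconesi, R. Rizzi. Some simple distributed algorithms for sparse networks. *Distributed Computing*, 2001.
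19. A. Panconesi, A. Srinivasan. The local nature of Δ-coloring and its algorithmic applications. *Combinatorica*, 1995.
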